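\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\CSP}{\ensuremath{\mathsf{CSP}}}
\newcommand{\SetCSP}{\ensuremath{\mathsf{SetCSP}}}
\newcommand{\LH}{\ensuremath{\mathsf{LH}}}
\newcommand{\At}{\tilde A}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\rect}[1]{\|#1\|_{\square}}

\begin{document}
\title{Two barriers to PCP theorems for MA and QMA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
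Aharonov and Grilo proposed to derandomize MA by amplifying the gap of the MA-complete problem \SetCSP{}, as the PCP theorem does for \CSP{}. The quantum PCP conjecture asks for such an amplification for all local Hamiltonians. The usual oracle arguments against these statements also rule out the classical PCP theorem, so they do not tell us whether its proof can be adapted.

We give two oracle settings in which classical gap amplification works and its randomized and quantum versions fail. The first is algebrization. With a low-degree extension of the oracle, every \CSP{} can be amplified to constant gap with polylogarithmic overhead in the size of a constraint. In contrast, a \SetCSP{} instance of gap about $1/n$ cannot be amplified beyond $O(q^2/n)$ using terms of size $q$, even if the output may be an arbitrary quantum Hamiltonian. This is tight up to logarithmic factors.

In the second setting a polynomial-time quantum verifier may check any NP statement about the classical part of its proof for free. We exhibit a language in MA, with witnesses of length $n\log^2 n$, for which such a verifier must still read $\Omega(n/\log n)$ qubits of any polynomial-length proof. For a language in QCMA the same bound holds even under quantum reductions.
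\end{abstract}

\section{Introduction}

Does MA, the randomized version of NP, have a PCP theorem? Aharonov and Grilo~\cite{AG21} gave this question a combinatorial form. They defined \SetCSP{}, in which constraints act on sets of strings, and proved it MA-complete when the promise gap is inverse polynomial. With constant gap and bounded degree the problem is in NP~\cite{AG19}, and Chattopadhyay, Renard and Spooner recently extended this to gap $\Omega(1/\log\log n)$~\cite{CRS26}. Thus an analog of Dinur's gap amplification~\cite{Din07} for \SetCSP{} would prove $\mathrm{MA}=\mathrm{NP}$.

One can ask for less, and allow the amplified instance to be any local Hamiltonian. This is the MA case of the quantum PCP conjecture~\cite{AAV13}, and no consequence for derandomization is known to follow from it. Recent approaches to the conjecture try to carry classical constructions over to Hamiltonians~\cite{ABN24,BNZ26}. Is there a reason why this cannot suffice?

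It is well known that PCP theorems fail relative to oracles~\cite{For94,CL20}. But they fail already for NP: one wrong oracle answer can hide among many, and a few bits of proof cannot even hold one query. To learn something about MA and QMA, we need a setting in which {\it the classical theorem survives}. We present two. In both, the hard instances ask queries of polylogarithmic length, so a local test has room for many of them.

The first setting is algebrization~\cite{AW09}. Constraints and Hamiltonian terms are small circuits that may contain oracle gates. The input instance uses an oracle $A$, while the reduction and its output may use a low-degree extension $\At$. We write \LH{} for the local Hamiltonian problem; the definitions are in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:alg}
\begin{enumerate}
\item[(a)] For every $A$ and every extension $\At$, satisfiability of $\CSP^A$ instances of length $n$ with constraints of size $q$ reduces in deterministic polynomial time to $\CSP^{\At}$ with gap $1/2$ and constraints of size $\poly(q,\log n)$.
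\item[(b)] There are an oracle $A$, with multilinear extension $\At$, and $\SetCSP^A$ instances $\mathcal C_n$ of length $n\,\polylog\, n$, constraint size $\polylog\, n$ and gap $\Omega(1/(n\log^2n))$, with the following property. No polynomial-time reduction with access to $\At$, deterministic or nondeterministic, maps them to $\LH^{\At}$ instances whose gap $\eps$ and term size $q$ satisfy
\[\eps\ge 10^5\,q^2/n .\]
\end{enumerate}
\end{theorem}

Part (b) places no restriction on the degree, the completeness or the signs of the output. With terms of polylogarithmic size, it says that the gap cannot be raised above $\polylog(n)/n$.

The quantum PCP conjecture is also stated in two weaker forms. In one, the verifier runs in polynomial time and only its access to the proof is limited. In the other, the reduction is a quantum algorithm. Our second setting covers both, and gives the verifier the classical PCP theorem for free. An {\it assisted} verifier may run any polynomial-size check, with oracle queries, on the whole classical part of its proof. Apart from this check, it asks one $L$-bit question about the proof and receives an $L$-qubit answer. The verifier is produced by a {\it setup} algorithm, which plays the role of the reduction. Relative to any oracle, every language in NP has such a verifier with $L=1$ and gap $1$.

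\begin{theorem}\label{thm:assisted}
There are oracles relative to which:
\begin{enumerate}
\item[(a)] some language in MA has no assisted PCP with deterministic setup and gap $\eps>60\sqrt{L/n}$;
\item[(b)] some language in QCMA has no assisted PCP with quantum setup and gap $\eps>60\sqrt{L/n}$.
\end{enumerate}
Both languages have verifiers with witnesses of $n\log^2 n$ bits and queries of length $O(\log^2 n)$.
\end{theorem}

A verifier that reads $q$ nonadaptively chosen qubits of a polynomial-length proof has $L=O(q\log n)$. So constant gap requires $q=\Omega(n/\log n)$, which is nearly the length of the original witness.

The idea behind Theorem~\ref{thm:alg} is that {\it a constant gap is an extremely efficient form of error reduction}. If $H$ acts on $N$ qubits and has constant gap, then a polynomial of degree $O(N)$ in $H$ has traces on yes- and no-instances that differ by a factor $2^{N}$. Each bit of confidence therefore costs only $O(1)$ terms, however expensive the original verifier was. For NP this asks nothing, since there is no error to reduce. For MA it asks that sampling be sped up by an unbounded factor.

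Several of our tools are borrowed. Replacing a quantum witness by a trace goes back to the proof that QMA is in PP (see~\cite{MW05}), and it underlies the lower bounds of~\cite{Kla11,ST19,AKKT20}. The fact that constant gap needs only linearly many terms was used for algorithms in~\cite{GCRP26}. Lemma~\ref{lem:lower} combines the small-error bound of~\cite{BCWZ99} with gadget lifting~\cite{She11,SZ09}, and the passage to $\At$ follows~\cite{AW09}. Theorem~\ref{thm:alg}(a) is a routine use of curves and PCPs of proximity, in the spirit of~\cite{BFLS91,KR08}. Lemma~\ref{lem:light} is related to bounds on quantum advice~\cite{CGLQ20} and uses the derivative argument of~\cite{Aar05}. Hiding Forrelation instances among many rows is an idea of~\cite{AIK22}. To our knowledge, the separations between classical and randomized or quantum gap amplification are new.

\subsection{Conclusions, future work and open questions}

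We do not decide whether $\mathrm{MA}=\mathrm{NP}$, nor the quantum PCP conjecture. Our results restrict how they can be proved. Gap amplification for \SetCSP{} must use non-algebrizing ideas, even to reach gap $n^{-o(1)}$. The same is true of a proof of the quantum PCP conjecture by deterministic reductions, even for its MA fragment. Quantum reductions do not help if the oracle is treated as a black box and the classical PCP theorem is used only to certify classical strings.

Two restrictions in the statements are necessary. A randomized reduction can fix polynomially many random strings that are good for all MA witnesses at once, and then apply the classical theorem. Hence Theorems~\ref{thm:alg}(b) and~\ref{thm:assisted}(a) cannot extend to randomized reductions, and Theorem~\ref{thm:assisted}(b) needs a quantum language.

We do not know whether the two barriers can be merged, so as to handle quantum reductions that also query $\At$. It is also open whether Theorem~\ref{thm:assisted} holds for verifiers that alternate many times between the proof and the oracle.

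\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} has the definitions and the results we quote. Sections~\ref{sec:classical} and~\ref{sec:alg} prove the two parts of Theorem~\ref{thm:alg}, and Section~\ref{sec:assisted} proves Theorem~\ref{thm:assisted}. Appendix~\ref{ap:cheeger} explains why \SetCSP{} is a special case of \LH{}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. In Sections~\ref{sec:alg} and~\ref{sec:assisted}, $n$ is a power of two and
\[s=\log^2 n,\qquad M=2^s.\]
Note that every fixed positive power of $M$ outgrows every polynomial in $n$.

\subsection{Oracles and circuits}

An oracle is a function $A:\bits^*\to\bits$. An {\it extension} $\At$ gives, for each $\ell\ge1$ and each finite field $\F$, a polynomial $\At_\ell:\F^\ell\to\F$ that agrees with $A$ on $\bits^\ell$. The individual degrees are bounded by a constant. A query $z$ to $\At$ names $\ell$, $\F$ and a point, and its answer is written with at most $|z|$ bits.

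An oracle gate for $O$ maps $|z,u\rangle$ to $|z,u\oplus O(z)\rangle$, with the answer padded or truncated to fit. Other gates come from a fixed finite universal set. The {\it width} of a gate is the number of bits it acts on. The {\it size} of a circuit is its number of inputs plus the total width of its gates. Measurements are deferred to the end.

\subsection{The problems}

A {\it test} is a quantum oracle circuit that acts on some of $N$ qubits and on fresh ancillas, and then accepts or rejects. It defines an operator $0\le h\le I$ such that $\langle\psi|h|\psi\rangle$ is the rejection probability.

\begin{definition}[$\LH^O$]
An instance consists of tests $h_1,\dots,h_m$ and rationals $0\le a<b\le1$. Let $H=\frac1m\sum_i h_i$. The {\it gap} is $b-a$, and the {\it term size} is the largest size of a test.\\
\textbf{Yes.} The least eigenvalue of $H$ is at most $a$.\\
\textbf{No.} The least eigenvalue of $H$ is at least $b$.
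\end{definition}

In $\CSP^O$ the tests are deterministic classical circuits and $a=0$.

We recall \SetCSP{} from~\cite{AG21}. A set-constraint on a set $J$ of bits is a family of disjoint subsets of $\bits^J$, which we call classes. A string is {\it bad} if its restriction to $J$ lies in no class. A string in a set $S$ is {\it longing} if replacing its restriction by another member of the same class leads outside $S$. The frustration of a nonempty $S$ is the fraction of its strings that are bad or longing, averaged over the constraints. An instance with gap $\eps$ is a yes-instance if some $S$ has frustration $0$, and a no-instance if every $S$ has frustration at least $\eps$.

Classes of size at most two suffice for MA-hardness~\cite{AG21}, and we use only those. In $\SetCSP^O$ a constraint is an oracle circuit that reports whether a string is bad and otherwise outputs its class.

A nondeterministic reduction may reject or output an instance on each path. On a yes-instance some path must output a yes-instance. On a no-instance every output must be a no-instance.

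\subsection{Standard facts}

\begin{fact}[Chebyshev and Markov, see \cite{Riv90}]\label{fact:cheb}
The Chebyshev polynomials satisfy $T_0=1$, $T_1=u$, $T_{t+1}=2uT_t-T_{t-1}$, and $|T_t|\le1$ on $[-1,1]$. For $u\ge1$,
\[\tfrac12\big(u+\sqrt{u^2-1}\big)^t\le T_t(u)\le\big(u+\sqrt{u^2-1}\big)^t.\]
If $p$ has degree at most $t$ and $|p|\le1$ on $[-1,1]$, then $|p(u)|\le T_t(u)$ for $u\ge1$. If $p$ has degree at most $D$ and $|p|\le1$ on $[0,1]$, then $|p'|\le2D^2$ on $[0,1]$.
\end{fact}

\begin{fact}[Lindsey's lemma]\label{fact:lindsey}
If $f,f':\bits^k\to[-1,1]$, then $|\E_{u,v}f(u)f'(v)(-1)^{\langle u,v\rangle}|\le2^{-k/2}$.
\end{fact}

The {\it weight} of a query on a set of oracle positions is the squared norm of the part of the state whose query register lies in that set.

\begin{fact}[Hybrid argument \cite{BBBV97}]\label{fact:bbbv}
Run a circuit with at most $\tau$ queries on some vector, and let $W$ be the total weight of its queries on a set of positions. Changing the oracle arbitrarily on that set moves the final vector by at most $2\sqrt{\tau W}$.
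\end{fact}

If two unit vectors are at distance $\delta$, the probabilities they give to any event differ by at most $\delta$.

\begin{fact}[PCPs of proximity \cite{BGHSV06,Din07}]\label{fact:pcpp}
Fix $\delta>0$. Given a nondeterministic circuit with input $u$, one can compute in polynomial time a list of constraints, each on $O(1)$ bits of $u$ and of an auxiliary string, with the following properties. If $u$ is accepted, some auxiliary string satisfies all of them. If $u$ has relative distance more than $\delta$ from every accepted string, every auxiliary string violates at least half of them.
\end{fact}

\begin{fact}[Forrelation \cite{RT22}]\label{fact:rt}
There is a constant $c_0>0$ such that for every large $M=2^s$ there are a distribution $\mathcal D$ on $\bits^{2M}$ and a function $\varphi:\bits^{2M}\to[-1,1]$ with these properties.
\begin{enumerate}
\item A one-query quantum circuit of size $\poly(s)$ accepts with probability $(1+\varphi)/2$.
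\item The mean of $\varphi$ is $0$ under the uniform distribution and at least $c_0/s$ under $\mathcal D$.
\item A DNF of size at most $S$, where $S\ge M$, distinguishes $\mathcal D$ from uniform with advantage $O(\log^2S/\sqrt M)$.
\end{enumerate}
\end{fact}

\subsection{Building the oracles}\label{sec:diag}

Each hard problem below stores a table, for each $n$, in the values of $A$ on strings of one length. This length is $O(s)$ and increases strictly with $n$. We show the following for each polynomial-time algorithm: for all large $n$, however the rest of $A$ is fixed, the algorithm fails on some table that satisfies the promise.

This suffices by the usual diagonalization. We treat the algorithms in turn, each at an $n$ whose table is not yet fixed. The algorithm and the circuits it outputs involve finitely many lengths. We first fix the other lengths among these, filling any other tables so as to satisfy the promise, and then choose a table that causes failure.

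\section{Classical gap amplification algebrizes}\label{sec:classical}

In this section we prove Theorem~\ref{thm:alg}(a). The point is that one query to $\At$ can check all the oracle answers claimed by a classical witness.

\begin{proof}[Proof of Theorem~\ref{thm:alg}(a)]
Suppose that the constraints contain $J\ge1$ oracle gates in total, and that gate $j$ asks a query of length $\ell_j\le q$. Let $d\ge1$ bound the individual degrees of $\At$. Take a binary field with $10dqJ\le|\F|\le20dqJ$, and distinct points $t_1,\dots,t_J\in\F$. Fix an explicit systematic linear binary code $\mathrm{Enc}$ of constant rate and relative distance $\delta_0>0$.

Consider a curve $\gamma:\F\to\F^q$ of degree less than $J$ and univariate polynomials $P_1,\dots,P_q$ of degree at most $dqJ$. Their {\it table} has, for each $t\in\F$, the block $\mathrm{Enc}(\gamma(t),P_1(t),\dots,P_q(t))$. Write $\gamma_\ell$ for the first $\ell$ coordinates of $\gamma$. Call the table {\it valid} if each $P_{\ell_j}(t_j)$ is a bit and some assignment has the following property: when each gate $j$ is answered by $P_{\ell_j}(t_j)$, its query is $\gamma_{\ell_j}(t_j)$ and all constraints accept. Validity is an NP condition that does not mention the oracle.

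The new variables are a table and an auxiliary string for Fact~\ref{fact:pcpp}, applied to validity with $\delta=\delta_0/10$. For each constraint given by that fact and each $t\in\F$ we output the conjunction of three checks:
\begin{enumerate}
\item the given constraint holds;
\item block $t$ is a codeword;
\item its entries satisfy $P_\ell(t)=\At_\ell(\gamma_\ell(t))$ for all $\ell\le q$.
\end{enumerate}
This is a circuit of size $\poly(q,\log n)$.

Given a satisfying assignment, interpolate $\gamma$ through its queries, padded with zeros, and put $P_\ell=\At_\ell\circ\gamma_\ell$. All checks can then be passed.

Now suppose the input is unsatisfiable. If the table is more than $\delta$-far from every valid table, at least half of the new constraints fail. Otherwise take a valid table within distance $\delta$. It has $P_\ell\ne\At_\ell\circ\gamma_\ell$ for some $\ell$, since otherwise all its answers would be true and the input satisfiable. These two polynomials differ on at least $9/10$ of the points $t$. At most $1/10$ of the blocks of our table are codewords different from the corresponding blocks of the valid table. So the second or third check fails for at least $8/10$ of the points.
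\end{proof}

\section{Gap amplification for \SetCSP{} does not algebrize}\label{sec:alg}

We now prove Theorem~\ref{thm:alg}(b). We define the hard instances, show that an amplified Hamiltonian yields a function of low complexity with very small error, and then show that no such function exists.

\subsection{The hard instances}

Let $k=2s+2$, and for $u,v\in\bits^{k+1}$ let
\[g(u,v)=u_0+\sum_{j=1}^k u_jv_j \pmod 2.\]
The oracle stores two tables $x=(x_r)$ and $y=(y_r)$, where $r\in\bits^s$ and $x_r,y_r\in\bits^{k+1}$. Call $r$ {\it marked} if $g(x_r,y_r)=1$. A {\it yes-pair} $(x,y)$ has no marked $r$. A {\it no-pair} has at least $M/n$ of them.

The instance $\mathcal C_n$ has $n$ disjoint groups of $s$ bits. Each bit has a constraint with the single class $\{0,1\}$. Each group has one more constraint, whose classes are the singletons $\{r\}$ with $r$ unmarked. This last constraint is a circuit of size $O(s^2)$.

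\begin{lemma}[The instances have inverse polynomial gap]
For a yes-pair, $\mathcal C_n$ is satisfiable. For a no-pair, every nonempty set has frustration at least $1/(2n(s+1))$.
\end{lemma}
\begin{proof}
For a yes-pair take the set of all strings. For a no-pair, first consider a nonempty $S\subseteq\bits^s$. If $|S|\ge(1-\frac1{2n})M$, then $S$ has at least $|S|/(2n)$ marked strings. Otherwise, by edge isoperimetry of the cube, at least $\min(|S|,M-|S|)\ge|S|/(2n)$ edges leave $S$. So the numbers of bad and longing strings, summed over the $s+1$ constraints of a group, are at least $|S|/(2n)$.

For a set of full strings and a given group, apply this to each subset obtained by fixing the bits of the other groups. Then average over the groups.
\end{proof}

\subsection{From a large gap to a small error}

A {\it rectangle} is a set of pairs $(x,y)$ of the form $X\times Y$. For a scalar- or matrix-valued function $F$ of $(x,y)$, define
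\[\rect F=\inf\Big\{\sum_j\|B_j\| \;:\; F=\sum_j\mathbf 1_{Q_j}B_j\Big\},\]
where the $Q_j$ are rectangles, the $B_j$ are constant, and $\|\cdot\|$ is the operator norm. This norm bounds $\|F(x,y)\|$ at every point. It is submultiplicative, because rectangles are closed under intersection.

The multilinear extension is linear in the table. So every answer has the form
\begin{equation}\label{eq:split}
\At(z)=\alpha_x(z)+\beta_y(z),
\end{equation}
where the first field element depends only on $x$ and the second only on $y$. Expand an oracle gate of width $w$ over the values of $z$, $\alpha_x(z)$ and $\beta_y(z)$. This shows that its norm $\rect\cdot$ is at most $8^w$. A test of size $q$ is built from a circuit and its inverse, so $\rect h\le64^q$.

\begin{lemma}[A large gap makes error reduction cheap]\label{lem:trace}
Consider an $\LH^{\At}$ instance on $N$ qubits with gap $\eps$ and term size $q\ge1$, and an integer $R\ge1$. There is a function $F(x,y)\ge0$ with
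\[\rect F\le 2^{N+36Rq/\sqrt\eps},\]
such that $F\ge2^{2R-2}$ whenever the instance is a yes-instance and $F\le2^N$ whenever it is a no-instance.
\end{lemma}
\begin{proof}
Put $t=\lceil R/\sqrt\eps\rceil\le2R/\sqrt\eps$ and
\[Z=\frac{(2+b)I-2H}{2-b},\qquad F=\Tr\, T_t(Z)^2 .\]
In a no-instance the spectrum of $Z$ lies in $[0,1]$, so $F\le2^N$. In a yes-instance $Z$ has an eigenvalue $u\ge1+\eps$. By Fact~\ref{fact:cheb},
\[T_t(u)\ge\tfrac12(1+\sqrt\eps)^t\ge\tfrac12\,2^{t\sqrt\eps}\ge2^{R-1}.\]

Since $H$ is an average of tests, $\rect Z\le3+2\cdot64^q\le3\cdot64^q$. The Chebyshev recurrence gives $\rect{T_t(Z)}\le(2\rect Z+1)^t\le2^{9qt}$. Taking the trace costs a factor $2^N$, so $\rect F\le2^{N+18qt}$.
\end{proof}

\subsection{Small error is expensive}

\begin{lemma}[Each bit of confidence costs $\Omega(\sqrt n)$]\label{lem:lower}
Let $n\ge8$, and let $R\ge1$ and $0\le K\le M/(4n)$ be integers. Suppose a real function $P$ satisfies $\rect P\le2^K$, $P\ge2^R$ on yes-pairs, and $|P|\le1$ on no-pairs. Then $K\ge(R-3)\sqrt n/6$.
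\end{lemma}
\begin{proof}
Let $\chi_r=(-1)^{g(x_r,y_r)}$, which has mean zero under the uniform distribution. For $p\in[0,1]$, let $\mu_p$ have density $\prod_r(1+(1-2p)\chi_r)$ with respect to the uniform distribution. Under $\mu_p$ each $r$ is marked independently with probability $p$. Expanding the density gives
\[f(p):=\E_{\mu_p}P=\sum_{j\ge0}c_j(1-2p)^j,\qquad c_j=\sum_{|I|=j}\E\Big[P\prod_{r\in I}\chi_r\Big].\]

Fix $I$ with $|I|=j$, and fix all bits except those in the inner products indexed by $I$. By Fact~\ref{fact:lindsey}, the correlation of any rectangle with $\prod_{r\in I}\chi_r$ is at most $2^{-kj/2}=(2M)^{-j}$. There are at most $M^j$ such sets $I$, so $|c_j|\le2^{K-j}$. Hence the truncation $f_K$ of the sum to $j\le K$ is within $1$ of $f$ on $[0,1]$.

The distribution $\mu_0$ is supported on yes-pairs, so $f_K(0)\ge2^R-1$. For $p\ge2/n$, a Chernoff bound shows that $\mu_p$ gives a no-pair except with probability $e^{-M/(4n)}\le2^{-K}$. Since $|P|\le2^K$ everywhere, $|f(p)|\le2$. So $|f_K|\le3$ on $[2/n,1]$.

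Map this interval onto $[-1,1]$ and apply Fact~\ref{fact:cheb}. With $\eta=\sqrt{2/n}\le1/2$ we get
\[2^{R-1}\le f_K(0)\le3\Big(\frac{1+\eta}{1-\eta}\Big)^K\le 3\cdot2^{4\eta K}\le4\cdot2^{6K/\sqrt n}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(b)]
Fix a reduction. Let $\tau=\poly(n)\ge n$ bound its number of guesses, the total length of its queries, and the length of its output. By Section~\ref{sec:diag}, it suffices to show that for large $n$ it cannot succeed on all yes-pairs and no-pairs. Suppose it does.

A {\it transcript} $\sigma$ lists the guesses of the reduction and, for each query, the two field elements in~\eqref{eq:split}. There are at most $2^{3\tau}$ transcripts. The pairs consistent with $\sigma$ form a rectangle $Q_\sigma$. For each $\sigma$ that outputs an instance with $\eps\ge10^5q^2/n$, let $F_\sigma$ be given by Lemma~\ref{lem:trace} with $R=5\tau$. Define
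\[P=2^{-4\tau}\sum_\sigma\mathbf 1_{Q_\sigma}F_\sigma .\]

On a yes-pair all summands are nonnegative and one comes from a yes-instance, so $P\ge2^{2R-2-4\tau}\ge2^R$. On a no-pair every consistent transcript gives a no-instance on at most $\tau$ qubits, so $0\le P\le1$. Finally $q/\sqrt\eps\le\sqrt{n/10^5}$, so $\rect P\le2^K$ for $K=\lceil0.114\,R\sqrt n\rceil$.

For large $n$ we have both $K\le M/(4n)$ and $K<(R-3)\sqrt n/6$. This contradicts Lemma~\ref{lem:lower}.
\end{proof}

\begin{remark}
A test of size $q$ can run Grover search for a marked $r$ and ignore the proof. For $q$ above some $\polylog\,n$, this gives gap $\min\{1,q^2/n\}/\polylog\, n$. So on these instances no algebrizing method does substantially better than amplitude amplification.
\end{remark}

\section{Verifiers that get the classical PCP theorem for free}\label{sec:assisted}

In this section we define assisted PCPs and prove Theorem~\ref{thm:assisted}.

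\subsection{Definition of assisted PCPs}

\begin{definition}[Assisted verifier]
An assisted verifier $\Gamma$ consists of an integer $L\ge1$, rationals $c$ and $0<\eps\le1$, and the four circuits below. A proof consists of a classical string and a quantum state.
\begin{enumerate}
\item A classical oracle circuit $\Psi$ reads the entire classical string. The proof is {\it legal} if $\Psi$ accepts.
\item A quantum oracle circuit $V_1$, without access to the proof, measures an $L$-bit question $S$ and keeps its other qubits.
\item A circuit without oracle gates computes an $L$-qubit answer from $S$ and the proof.
\item A quantum oracle circuit $V_2$ acts on $S$, the kept qubits and the answer. It accepts or rejects.
\end{enumerate}
We say that $\Gamma$ {\it accepts} if some legal proof makes $V_2$ accept with probability at least $c$. It {\it rejects} if every legal proof makes $V_2$ accept with probability at most $c-\eps$.
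\end{definition}

An {\it assisted PCP} for a language is a polynomial-time oracle algorithm, the {\it setup}, which outputs a verifier that accepts if the input is in the language and rejects otherwise. A quantum setup must succeed with probability at least $2/3$. Since the proof may depend on $\Gamma$, it may depend on the measurement outcomes of the setup.

For example, a reduction to $\LH^A$ with gap $\eps$ and term size $q$ gives an assisted PCP with gap $\eps$ and $L=O(q+\log n)$. The question is the index of a random test, and the answer consists of the qubits it acts on.

Our languages are unary. We call a verifier for the input $1^n$ {\it strong} if $\eps>60\sqrt{L/n}$. A strong verifier has $L<n$.

\subsection{A short answer reveals few addresses}

The oracle table has $n$ {\it blocks}, each consisting of $M$ {\it rows}. Fix a background table $B$ and row contents $U_1,\dots,U_n$. Choose independent uniform {\it addresses} $w_1,\dots,w_n\in\bits^s$. The {\it planted table} is $B$ with row $w_i$ of block $i$ replaced by $U_i$, for every $i$.

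Intuitively, the verifier can reach a planted row only by learning its address from the proof, and a short answer holds few addresses. Two things need care. The answer may hold all addresses in superposition, and the verifier has far more than $n$ queries with which to exploit it.

\begin{definition}[Light block]
Given a verifier, a planted table and a proof, block $i$ is {\it light} if every change to its planted row alters the acceptance probability of $V_2$ on that proof by at most $60\sqrt{L/n}$.
\end{definition}

\begin{lemma}[Most blocks are light]\label{lem:light}
Let $\Gamma$ have size at most $\tau=\poly(n)$ and $L\le n$. Fix $B$ and $U_1,\dots,U_n$. With probability $1-o(1)$ over the addresses, for every proof at least $0.99n$ blocks are light. The $o(1)$ term depends only on the polynomial $\tau$.
\end{lemma}
\begin{proof}
\textbf{Removing $V_1$.} Run $V_1$ on $B$. Its total weight on the planted rows has expectation at most $\tau/M$, so with probability $1-o(1)$ it is at most $M^{-1/2}$. By Fact~\ref{fact:bbbv} we may then pretend that $V_1$ always runs on $B$. This changes each acceptance probability under discussion by $o(1/\sqrt n)$.

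The state $\phi_S$ that $V_1$ keeps on outcome $S$ is now independent of the addresses. Let $\mathcal H$ be the space of the question and the answer, of dimension $2^K$ with $K=2L$. We view the last stage as an isometry on $\mathcal H$, which prepares $\phi_S$ controlled on $S$ and then runs $V_2$. The proof determines only the mixed state in $\mathcal H$ to which this isometry is applied.

\medskip\noindent\textbf{Weight operators.} For $z\in\bits^{n\times M}$, consider the table in which row $r$ of block $i$ holds $U_i$ if $z_{i,r}=1$ and agrees with $B$ otherwise. Planted tables correspond to those $z$ with exactly one $1$ in each block. Every oracle gate is an affine function of $z$.

Let $G_j(z)$ be the part of our isometry that precedes the $j$-th query. Let $P_{i,j}(z)$ be the projector onto that query lying in a row $(i,r)$ with $z_{i,r}=1$. With $\kappa=\tau^2n$, define operators on $\mathcal H$ by
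\[E_i=\frac1\tau\sum_jG_j^\dagger P_{i,j}G_j,\qquad F_i=I-(I-E_i)^\kappa .\]
For every Boolean $z$ we have $0\le E_i\le I$ and $0\le F_i\le I$. The entries of $F_i$ are polynomials in $z$ of degree at most $2\tau\kappa$. Moreover $F_i=0$ whenever block $i$ of $z$ is zero.

\medskip\noindent\textbf{The norm of $\sum_iF_i$.} Fix a sequence $i_1,\dots,i_K$ with $r$ distinct values, and put
\[f(z)=\big|2^{-K}\Tr(F_{i_1}\cdots F_{i_K})\big|^2\in[0,1].\]
This is a polynomial of degree at most $D=4K\tau\kappa=\poly(n)$. Fix the addresses in the blocks that do not occur in the sequence. In the other $r$ blocks, let the entries of $z$ be independent bits of mean $p$. Then $\bar f(p)=\E f$ is a polynomial of degree at most $D$ with values in $[0,1]$ on $[0,1]$.

Since $f$ vanishes unless all $r$ blocks are nonzero, $\bar f(p)\le(Mp)^r$. So $\bar f$ vanishes to order $r$ at $0$. Applying Markov's inequality from Fact~\ref{fact:cheb} repeatedly gives $|\bar f^{(j)}(0)|\le(2D^2)^j$. By Taylor's formula, for large $n$,
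\[\bar f(1/M)\le2(2D^2/M)^r.\]
At $p=1/M$, each of the $r$ blocks has exactly one $1$ with probability at least $1/e$, and its position is then uniform. Hence, over uniform addresses, $\E f\le2(2eD^2/M)^r$.

At most $n^rK^K$ sequences have $r$ distinct values. By Cauchy--Schwarz,
\[\E\Tr\Big(\sum_iF_i\Big)^K\le\sqrt2\,(2K)^K\sum_{r\ge1}\Big(n\sqrt{2eD^2/M}\Big)^r=o(1)\cdot(2K)^K .\]
Therefore $\|\sum_iF_i\|\le2K$ with probability $1-o(1)$. This event does not involve the proof.

\medskip\noindent\textbf{Conclusion.} Let $\Pi_i$ project onto the eigenspaces of $E_i$ with eigenvalues above $1/\kappa$. Then $\Pi_i\le2F_i$. Given a proof, let $\xi$ be a purification of its state in $\mathcal H$. We have $\sum_i\|\Pi_i\xi\|^2\le4K=8L$, so at least $0.99n$ blocks satisfy $\|\Pi_i\xi\|^2\le800L/n$.

Change the planted row of such a block. On the input $(I-\Pi_i)\xi$, the total weight on that row is at most $\tau/\kappa$. By Fact~\ref{fact:bbbv} its image moves by at most $2/\sqrt n$. The image of $\Pi_i\xi$ moves by at most $2\|\Pi_i\xi\|$. So the acceptance probability changes by at most
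\[2\sqrt{800L/n}+2/\sqrt n+o(1/\sqrt n)\le60\sqrt{L/n}.\qedhere\]
\end{proof}

\subsection{A language in MA}

It remains to deal with the free check $\Psi$, which does know all the addresses. For a deterministic setup this is easy.

\begin{proof}[Proof of Theorem~\ref{thm:assisted}(a)]
Let rows have $M$ bits. In a yes-table every block has an all-zero row. In a no-table there is a block in which every row is at least half ones. The language consists of the strings $1^n$ whose table is a yes-table. It is in MA: Merlin sends one address per block, and Arthur checks two random entries of each named row.

Suppose a deterministic setup running in time $\tau=\poly(n)$ outputs a correct strong verifier on all yes- and no-tables. Let $B$ be the all-one table, and let $\Gamma$ be the output on $B$. Plant an all-zero row in each block. With probability $1-o(1)$, the run of the setup on $B$ queries no planted row and the conclusion of Lemma~\ref{lem:light} holds. Fix such addresses.

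The setup outputs $\Gamma$ on the planted table, which is a yes-table. So some legal proof is accepted with probability at least $c$. Choose a light block for this proof. In its planted row, change to $1$ every entry that $\Psi$ does not query on this proof.

Since $\tau\le M/2$, the result is a no-table. The setup still outputs $\Gamma$, and the proof is still legal. It is accepted with probability at least $c-60\sqrt{L/n}>c-\eps$. This is a contradiction, and Section~\ref{sec:diag} finishes the proof.
\end{proof}

\subsection{A language in QCMA}

A quantum setup can pick random positions and let $\Psi$ inspect them in each planted row. We therefore need rows whose type no classical check can recognize.

\begin{proof}[Proof of Theorem~\ref{thm:assisted}(b)]
A row now consists of $m=2^{\lfloor s/4\rfloor}$ strings in $\bits^{2M}$. Its {\it value} is the average of $\varphi$ over these strings, with $\varphi$ as in Fact~\ref{fact:rt}. Let $\gamma=c_0/s$. Call the row {\it high} if its value is at least $3\gamma/4$, and {\it low} if its value is at most $\gamma/4$.

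In a yes-table every block has a high row. In a no-table some block has only low rows. The resulting language is in QCMA, since the value of a named row can be estimated to within $\gamma/8$, with error probability $1/(10n)$, using $\polylog\,n$ queries.

Suppose a quantum setup running in time $\tau=\poly(n)$ outputs a correct strong verifier with probability at least $2/3$ on all yes- and no-tables. Choose a uniform table $B$, and let $\Gamma$ be the output of the setup on $B$. Independently, choose
\begin{itemize}
\item uniform addresses $w=(w_1,\dots,w_n)$ and contents $U_1,\dots,U_n$ drawn from $\mathcal D^{\otimes m}$;
\item a uniform block $i$ and a uniform row content $U'$.
\end{itemize}
Let $\mathcal T$ be the planted table, and let $\mathcal T'$ be $\mathcal T$ with $U_i$ replaced by $U'$. By Hoeffding's inequality and a union bound over the rows, with probability $1-o(1)$ the table $\mathcal T$ is a yes-table and $\mathcal T'$ is a no-table.

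Both tables differ from $B$ only in the planted rows. On $B$, the expected weight of the setup on these rows is at most $\tau/M$. By Fact~\ref{fact:bbbv}, running the setup on $\mathcal T$ or on $\mathcal T'$ instead of $B$ changes the joint distribution of our experiment by at most $2\tau/\sqrt M$. Hence
\begin{align}
\Pr[\Gamma\text{ is strong and accepts on }\mathcal T]&\ge2/3-o(1),\label{eq:yes}\\
\Pr[\Gamma\text{ rejects on }\mathcal T']&\ge2/3-o(1).\label{eq:no}
\end{align}

Whenever the event in~\eqref{eq:yes} holds, fix a legal proof accepted with probability at least $c$. Choose it as a function of $(B,\Gamma,w,U_1,\dots,U_n)$ only, so that it does not depend on $i$. Let $\mathcal E$ be the event that the event in~\eqref{eq:yes} holds and block $i$ is light for this proof. The addresses are independent of $B$, $\Gamma$ and the contents, so Lemma~\ref{lem:light} gives
\[\Pr[\mathcal E]\ge2/3-1/100-o(1).\]

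Now fix $B$, $\Gamma$, $w$, $i$ and all $U_j$ with $j\ne i$. Define a Boolean function $\Phi$ of a row content $X$ as follows. Set $\Phi(X)=1$ if there is a value of $U_i$ for which $\mathcal E$ holds and $X$ agrees with $U_i$ at all positions of that row that $\Psi$ queries on the corresponding proof.

Then $\Phi$ is a DNF of width at most $\tau$ in $2Mm$ variables. After repeated terms are removed, its size is $2^{\poly(n)}$. Apply Fact~\ref{fact:rt} to the $m$ strings of the row, one at a time. It follows that $\Phi$ distinguishes $\mathcal D^{\otimes m}$ from uniform with advantage at most $m\cdot\poly(n)/\sqrt M=o(1)$. Since $\mathcal E$ implies $\Phi(U_i)=1$, averaging over the fixed data gives
\[\Pr[\Phi(U')=1]\ge2/3-1/100-o(1).\]

Suppose $\Phi(U')=1$, and take a value of $U_i$ that witnesses this, together with its proof. The computation of $\Psi$ on this proof is the same on $\mathcal T'$, so the proof is legal there. Since block $i$ is light and $\Gamma$ is strong, the proof is accepted on $\mathcal T'$ with probability more than $c-\eps$. So $\Gamma$ does not reject on $\mathcal T'$. For large $n$ this contradicts~\eqref{eq:no}, and Section~\ref{sec:diag} finishes the proof.
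\end{proof}

\appendix
\section{From set-constraints to Hamiltonians}\label{ap:cheeger}

The following Cheeger-type argument is standard. It shows that Theorem~\ref{thm:alg}(b) also covers reductions that output \SetCSP{} instances, which cannot achieve gap $\omega(q/\sqrt n)$.

\begin{lemma}[\SetCSP{} is a special case of \LH{}]
A $\SetCSP^O$ instance with gap $\eps$ and constraints of size $q$ gives an $\LH^O$ instance with $a=0$, $b=\eps^2/9$ and term size $O(q)$.
\end{lemma}
\begin{proof}
For each constraint, let $\sigma$ be the involution that swaps the two members of each class of size two and fixes all other strings. It can be applied in place by computing $\sigma(u)$, swapping registers, and uncomputing. The test rejects bad strings, and otherwise measures $\sigma$ and rejects the outcome $-1$. On a state $\psi$ it rejects with probability
\[e=\sum_{u\text{ bad}}|\psi(u)|^2+\frac12\sum_{\{u,v\}}|\psi(u)-\psi(v)|^2,\]
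where the second sum is over the pairs swapped by $\sigma$. The uniform superposition over a satisfying set therefore has energy zero.

For a no-instance, take a ground state $\psi$. We may assume $\psi\ge0$, since taking absolute values does not increase $e$. Let $S_t=\{u:\psi(u)^2>t\}$, so that $\int_0^\infty|S_t|\,dt=1$. For one constraint, the integral over $t$ of the number of bad or longing strings in $S_t$ equals
\[\sum_{u\text{ bad}}\psi(u)^2+\sum_{\{u,v\}}|\psi(u)^2-\psi(v)^2|\le e+2\sqrt e\le3\sqrt e,\]
by Cauchy--Schwarz. Averaging over the constraints gives $\eps\le3\sqrt{\langle\psi|H|\psi\rangle}$.
\end{proof}

\end{document}
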